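\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{paralist}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newenvironment{reminder}[1]{\bigskip\noindent{\bf Reminder of #1 }\em}{\smallskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\title{A Short Proof that Super Strong ETH is False for Random $k$-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vyas (2018) proved that a random $k$-SAT formula, conditioned on being satisfiable, can be solved with high probability in $2^{n(1-\Omega(\log k)/k)}$ time at every clause-to-variable ratio, and that the PPZ algorithm achieves this bound. His proof reduces random $k$-SAT to planted $k$-SAT, and it relies on deep results about the satisfiability threshold and the typical number of solutions.

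We prove the same theorem from scratch with two short arguments. For dense formulas, we count the ways of inserting a clause that is critical for the lexicographically first solution. For sparse formulas, we give the solutions weights under which Chebyshev's inequality already yields a high probability bound. The proof uses neither the planted distribution nor any threshold theorem, and it works for every $k\geq 3$.
\end{abstract}

\section{Introduction}
The classical algorithms for $k$-SAT on $n$ variables, among them the PPZ algorithm of Paturi, Pudl\'ak and Zane~\cite{ppz}, take $2^{n(1-\Theta(1/k))}$ time in the worst case. The following hypothesis asserts that this form of running time is optimal.

\medskip
\textbf{Super-Strong ETH.} No algorithm solves $k$-SAT in $2^{n(1-\omega_k(1)/k)}$ time.
\medskip

Vyas~\cite{vyas} showed that the hypothesis fails on random formulas. His theorem concerns the search problem, for any number $m$ of clauses, under the uniform distribution on \emph{satisfiable} formulas. There are two obstacles to proving it. When $m$ is large, we are conditioning on a very unlikely event, and the clauses are no longer independent. When $m$ is small, unit clauses help too little, and we need to know that almost every formula has many solutions. This paper gives an elementary way past each obstacle.

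\subsection{Prior Work}
The closest work is~\cite{vyas}, later expanded by Vyas and Williams~\cite{vw}. The proof in~\cite{vyas} first shows that the unit clause rule sets many variables of a \emph{planted} solution. It then transfers this to random formulas, following Ben-Sasson, Bilu and Gutfreund~\cite{bbg}. The transfer loses a factor equal to the expected number of solutions. That factor is bounded using the threshold theorem of Ding, Sly and Sun~\cite{dss} and an entropy maximization over Hamming distances. Small $m$ is handled by a lower bound of Achlioptas and Coja-Oghlan~\cite{aco} on the number of solutions, which in turn rests on the second moment analysis of Achlioptas and Peres~\cite{ap} and on Friedgut's theory of sharp thresholds~\cite{friedgut}.

Lincoln and Yedidia~\cite{ly} obtained the better time $2^{n(1-\Omega(\log^2k)/k)}$ at the threshold. They use a different algorithm, with a longer analysis that also passes through the planted distribution. They credit Valiant with another algorithm that matches Vyas's bound at the threshold.

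Recent manuscripts~\cite{openai,anthropic,mp} announce $2^{o(n)}$-time worst-case algorithms, refuting ETH itself. We know these manuscripts only at second hand (see~\cite{mit}), and we make no use of them. Their algorithms are asymptotically faster than PPZ, but they do not give a bound for PPZ.

\subsection{Our Results}
Our main result is a new proof of the main theorem of~\cite{vyas} (Theorem 4.1 there), in the following explicit form. The distributions are defined in Section~\ref{sec:pre}, and Simple-PPZ is PPZ with a fixed order of the variables.

\begin{theorem}\label{thm:random}
Fix $k\geq3$ and let $s=\lfloor n\ln k/(128k)\rfloor$. For every $m=m(n)$, given $F$ sampled from $R^+(n,k,m)$, running Simple-PPZ $n2^{n-s}$ times finds a solution whp. This takes $2^{n(1-\Omega(\log k)/k)}$ time. If $m\geq 2^kn/32$, the failure probability is at most $2^{-s}+e^{-n}$.
\end{theorem}

It follows that satisfiability of $F$ sampled from $R(n,k,m)$ can be decided whp in the same time: answer ``satisfiable'' exactly when a solution is found.

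The proof has two parts.
\begin{compactitem}
\item \textbf{Large $m$} (Lemma~\ref{lem:good}). Adding a clause that the lexicographically first solution satisfies does not change which solution is first. So the first solution can play the role of a planted one, and since it can be read off from the formula, we pay nothing for a union bound over solutions. One double count replaces the planted analysis, the reduction, and the estimates of the expected number of solutions.
\item \textbf{Small $m$} (Lemma~\ref{lem:many}). We use the weighted second moment method of~\cite{am,ap}. The weights in those papers give only constant success probability, which is why Friedgut's theorem is needed. We build a parity of three literals into the weight. Correlations are then cubic in the overlap of two assignments, and the variance tends to zero.
\end{compactitem}

Simple-PPZ, good variables and the split into two ranges of $m$ are taken from~\cite{ppz,vyas}. The double count is an instance of the standard switching method (see e.g.~\cite{mw}). Wei and Ermon~\cite{we} study second moment weights in Fourier terms, and comparing a 3-clause with a parity is familiar from Feige's work~\cite{feige}. Our contribution is the particular switching and the particular weight.

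Sections~\ref{sec:pre} and~\ref{sec:random} contain the whole proof. Sections~\ref{sec:planted} and~\ref{sec:large} show that the same count also gives the planted theorem of~\cite{vyas} and its improvement for $m\leq2^{k+o(k)}n$. We do not reprove the black-box reduction of~\cite{vyas} or its sharper bounds for $m\geq t^kn$ with $t>2$, as the main theorem needs neither.

\section{Preliminaries}\label{sec:pre}
\paragraph*{Notation}
Throughout, $k\geq3$ is a constant and $n$ is sufficiently large in terms of $k$. An event holds \emph{whp} if its probability tends to $1$ as $n\to\infty$. A clause consists of $k$ literals on distinct variables among $x_1,\dots,x_n$, so there are $N=2^k\binom nk$ clauses. The \emph{last} variable of a clause is the one with the largest index. A formula is a sequence of clauses, and $Z(F)$ is the number of solutions (satisfying assignments) of $F$. Running times omit one pass over the input to discard repeated clauses, after which the formula has size polynomial in $n$. We use the inequalities of Markov, Chebyshev, Cauchy--Schwarz and Hoeffding, and the bound $1-w\geq e^{-2w}$ for $0\leq w\leq1/2$.

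\paragraph*{Three $k$-SAT Distributions}
We keep the names used in~\cite{vyas}.
\begin{compactitem}
\item $R(n,k,m)$ is uniform on all formulas with $m$ clauses.
\item $R^+(n,k,m)$ is uniform on the satisfiable formulas with $m$ clauses.
\item $P(n,k,m,\sigma)$ is uniform on the formulas with $m$ clauses that $\sigma$ satisfies. The planted distribution $P(n,k,m)$ is its average over $\sigma\in\{0,1\}^n$.
\end{compactitem}

\subsection{A structural property of sparse random \texorpdfstring{$k$}{k}-SAT}

\begin{lemma}\label{lem:many}
If $m\leq2^kn/32$ and $F$ is sampled from $R^+(n,k,m)$, then $Z(F)\geq2^{n/2}$ whp.
\end{lemma}

\begin{proof}
It is enough to prove this when all $km$ literals of $F$ are independent and uniform. Indeed, with probability at least $(1-k^2/n)^m=\Omega_k(1)$ no clause then repeats a variable. Conditioning on this event gives $R(n,k,m)$ and preserves whp statements. Conditioning further on satisfiability can only make $Z(F)\geq2^{n/2}$ more likely.

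For a literal $\ell$, let $\ell(\sigma)=1$ if $\ell$ is false under the assignment $\sigma$, and $\ell(\sigma)=-1$ if it is true. For a clause $C=(\ell_1,\dots,\ell_k)$, define
\[
h_C(\sigma)=\ell_1(\sigma)\,\ell_2(\sigma)\,\ell_3(\sigma)\prod_{i=4}^k\frac{1+\ell_i(\sigma)}2,
\qquad\text{and let}\qquad
W(\sigma)=\prod_{C\in F}\bigl(1-h_C(\sigma)\bigr).
\]
If $\sigma$ falsifies $C$ then $h_C(\sigma)=1$, so $W$ is nonzero only on solutions. Put $X=2^{-n}\sum_\sigma W(\sigma)$ and $Y=2^{-n}\sum_\sigma W(\sigma)^2$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
X^2\leq 2^{-n}Z(F)\,Y.
\end{equation}

Let $\sigma,\tau$ be assignments at Hamming distance $(1-\rho)n/2$. A random literal has $E[\ell(\sigma)]=0$ and $E[\ell(\sigma)\ell(\tau)]=\rho$. As the literals are independent, $E[h_C(\sigma)]=0$, hence $E[X]=1$, and
\begin{equation}\label{eq:pair}
E[W(\sigma)W(\tau)]=\left(1+\rho^3\left(\frac{1+\rho}4\right)^{k-3}\right)^m\leq e^{2^{3-k}m|\rho|^3}\leq e^{n|\rho|^3/4}.
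\end{equation}
Now choose $\sigma,\tau$ uniformly and independently, and let $S=\sqrt n\,\rho$. Since $n\rho$ is a sum of $n$ independent uniform signs, Hoeffding's inequality gives $\Pr[|S|\geq t]\leq2e^{-t^2/2}$. The exponent $u=n|\rho|^3/4$ equals $|S|^3/(4\sqrt n)$ and is at most $S^2/4$. Using $e^u-1\leq ue^u$ and then the tail bound, we get
\[
\operatorname{Var}[X]\leq E[e^u-1]\leq\frac{E\bigl[|S|^3e^{S^2/4}\bigr]}{4\sqrt n}=O(1/\sqrt n).
\]
So $X\geq1/2$ whp, by Chebyshev's inequality. The case $\rho=1$ of~\eqref{eq:pair} gives $E[Y]\leq e^{n/4}=o(2^{n/2})$, so $Y\leq2^{n/2}/4$ whp, by Markov's inequality. When both bounds hold, \eqref{eq:cs} gives $Z(F)\geq2^{n/2}$.
\end{proof}

\section{Random \texorpdfstring{$k$}{k}-SAT and the PPZ Algorithm}\label{sec:random}

We now analyze PPZ directly on $R^+(n,k,m)$.

\begin{reminder}{Theorem~\ref{thm:random}}
Let $s=\lfloor n\ln k/(128k)\rfloor$. For every $m$, given $F$ sampled from $R^+(n,k,m)$, running Simple-PPZ $n2^{n-s}$ times finds a solution whp. If $m\geq2^kn/32$, the failure probability is at most $2^{-s}+e^{-n}$.
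\end{reminder}

\begin{algorithm}[H]
\caption{One run of PPZ in a fixed order}
\begin{algorithmic}[1]
\Procedure{Simple-PPZ}{$F$}
\For{$i=1,\dots,n$}
\If{some clause has last variable $x_i$ and all its other literals are false}
\State Set $x_i$ to satisfy the first such clause.
\Else
\State Set $x_i$ by a fair coin.
\EndIf
\EndFor
\State Return the assignment if it is a solution.
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{definition}[\cite{ppz,vyas}]
A clause \emph{forces} $x_i$ under $\sigma$ if $x_i$ is its last variable and the literal on $x_i$ is its only true literal under $\sigma$. A variable is \emph{good} for a solution $\sigma$ of $F$ if some clause of $F$ forces it under $\sigma$.
\end{definition}

\begin{lemma}[\cite{ppz}]\label{lem:ppz}
Simple-PPZ returns a given solution $\sigma$ with probability $2^{g-n}$, where $g$ is the number of variables that are good for $\sigma$.
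\end{lemma}

\begin{proof}
Suppose the run agrees with $\sigma$ on $x_1,\dots,x_{i-1}$. Since $\sigma$ is a solution, the clauses that pass the test for $x_i$ are exactly those that force $x_i$ under $\sigma$. So the run agrees with $\sigma$ on $x_i$ with probability $1$ if $x_i$ is good, and with probability $1/2$ otherwise.
\end{proof}

The \emph{first solution} of a satisfiable formula is its lexicographically smallest solution. We show that it usually has many good variables when $m$ is large.

\begin{lemma}\label{lem:good}
Let $m\geq1$ and $1\leq s\leq n/8$ be integers, and let $F$ be sampled from $R^+(n,k,m)$. Then
\[
\Pr[\text{the first solution of $F$ has at most $s$ good variables}]\leq\left(\frac{2^{k+1}s\,e^{8ks/n}}{m}\right)^s.
\]
\end{lemma}

\begin{proof}
Let $B(m,g)$ be the set of satisfiable formulas with $m$ clauses whose first solution has at most $g$ good variables. Thus $B(m,n)$ is the set of all satisfiable formulas with $m$ clauses.

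Take $F\in B(m,g)$, with first solution $\sigma$. Choose any $k$ variables that are not good for $\sigma$, and let $x_i$ be the last of them. Exactly one clause $C$ on these variables forces $x_i$ under $\sigma$. Insert $C$ into $F$ at any of the $m+1$ positions, and call the result $F'$.

Every solution of $F'$ is a solution of $F$, and $\sigma$ satisfies $C$. Hence $\sigma$ is also the first solution of $F'$. Its good variables are the old ones together with $x_i$, so $F'\in B(m+1,g+1)$.

The pair $(F',x_i)$ determines $F$ and all our choices: $F'$ determines $\sigma$, and the inserted clause is the only clause of $F'$ that forces $x_i$ under $\sigma$. Given $F'$, there are at most $g+1$ possibilities for the good variable $x_i$. Therefore
\begin{equation}\label{eq:switch}
(m+1)\binom{n-g}k\,|B(m,g)|\;\leq\;(g+1)\,|B(m+1,g+1)|.
\end{equation}

Apply~\eqref{eq:switch} $s$ times, going from $B(m,s)$ to $B(m+s,2s)$. The first $m$ clauses of a satisfiable formula form a satisfiable formula, so $|B(m+s,2s)|\leq N^s|B(m,n)|$. Thus the probability in the lemma is
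\[
\frac{|B(m,s)|}{|B(m,n)|}\leq\left(\frac{2sN}{m\binom{n-2s}k}\right)^s.
\]
Finally, as $n\geq2k$ and $s\leq n/8$,
\[
\frac{N}{\binom{n-2s}k}=2^k\prod_{j=0}^{k-1}\left(1-\frac{2s}{n-j}\right)^{-1}\leq2^k\left(1-\frac{4s}n\right)^{-k}\leq2^ke^{8ks/n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Call $F$ \emph{easy} if one run of Simple-PPZ returns a solution with probability at least $2^{s-n}$. On an easy formula, $n2^{n-s}$ independent runs all fail with probability at most $e^{-n}$. By Lemma~\ref{lem:ppz}, $F$ is easy if it has at least $2^s$ solutions, or a solution with at least $s$ good variables.

If $m<2^kn/32$, then $F$ is easy whp by Lemma~\ref{lem:many}, since $s\leq n/2$. If $m\geq2^kn/32$, then
\begin{equation}\label{eq:half}
\frac{2^{k+1}s\,e^{8ks/n}}m\leq\frac{\ln k}{2k}\cdot k^{1/16}\leq\frac12,
\end{equation}
so $F$ is easy with probability at least $1-2^{-s}$ by Lemma~\ref{lem:good}. Each run takes polynomial time, so the total time is $2^{n(1-\Omega(\log k)/k)}$.
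\end{proof}

The original PPZ algorithm picks a random order of the variables in each run. By symmetry, the probability that $F$ is not easy is the same for every fixed order. By Markov's inequality, whp $F$ is easy for at least half of the orders. So the original algorithm also succeeds whp, with twice as many runs.

\section{Planted \texorpdfstring{$k$}{k}-SAT}\label{sec:planted}
The planted distribution played no part above, but the same count applies to it. This gives Theorem 1.1 of~\cite{vyas}, with no restriction on $m$.

\begin{theorem}\label{thm:planted}
Let $s=\lfloor n\ln k/(128k)\rfloor$. For every $m$, given $F$ sampled from $P(n,k,m)$, running Simple-PPZ $n2^{n-s}$ times finds a solution with probability at least $1-2^{-s}-e^{-n}$.
\end{theorem}

\begin{proof}
We show that $F$ is easy with probability at least $1-2^{-s}$. Fix the planted assignment $\sigma$. In the proof of Lemma~\ref{lem:good}, read ``satisfiable'' as ``satisfied by $\sigma$'' and ``the first solution'' as ``$\sigma$''. The proof goes through unchanged, and gives the same bound for the good variables of $\sigma$ under $P(n,k,m,\sigma)$. With~\eqref{eq:half}, this settles the case $m\geq2^kn/32$.

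Now let $m<2^kn/32$. Each assignment satisfies $(1-2^{-k})N$ clauses, so $P(n,k,m)$ gives $F$ probability $2^{-n}Z(F)\bigl((1-2^{-k})N\bigr)^{-m}$, as observed in~\cite{bbg}. There are $N^m$ formulas, so
\[
\Pr[Z(F)<2^{n/2}]\leq2^{-n/2}(1-2^{-k})^{-m}\leq2^{-n/2}e^{n/16}\leq2^{-n/4}\leq2^{-s}.\qedhere
\]
\end{proof}

\section{Faster Running Times for Large \texorpdfstring{$m$}{m}}\label{sec:large}
When there are more clauses, Lemma~\ref{lem:good} allows a larger $s$. The next statement contains Theorems 5.1 and 5.2 of~\cite{vyas}, whose parameter $z'$ is our $(\ln d)/k$.

\begin{theorem}
Suppose $d=km/(2^kn)$ satisfies $k\leq d\leq e^k$, and let $s=\lfloor n\ln d/(128k)\rfloor$. Given $F$ sampled from $R^+(n,k,m)$ or from $P(n,k,m)$, running Simple-PPZ $n2^{n-s}$ times finds a solution with probability at least $1-2^{-s}-e^{-n}$.
\end{theorem}

\begin{proof}
We have $1\leq s\leq n/8$ and $2^{k+1}s\,e^{8ks/n}/m\leq d^{1/16}\ln d/(64d)\leq1/2$. Use this in place of~\eqref{eq:half} in the proofs of Theorems~\ref{thm:random} and~\ref{thm:planted}.
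\end{proof}

\begin{thebibliography}{BBG02}
\small

\bibitem[AC08]{aco}
D.~Achlioptas and A.~Coja-Oghlan. Algorithmic barriers from phase transitions. In \emph{FOCS}, 2008. arXiv:0803.2122.

\bibitem[AM06]{am}
D.~Achlioptas and C.~Moore. Random $k$-SAT: two moments suffice to cross a sharp threshold. \emph{SIAM J. Comput.}, 36, 2006.

\bibitem[AP04]{ap}
D.~Achlioptas and Y.~Peres. The threshold for random $k$-SAT is $2^k\log2-O(k)$. \emph{J. Amer. Math. Soc.}, 17, 2004.

\bibitem[BBG02]{bbg}
E.~Ben-Sasson, Y.~Bilu and D.~Gutfreund. Finding a randomly planted assignment in a random 3CNF. Manuscript, 2002.

\bibitem[Cla26]{anthropic}
Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Manuscript, October 2026.

\bibitem[DSS22]{dss}
J.~Ding, A.~Sly and N.~Sun. Proof of the satisfiability conjecture for large $k$. \emph{Ann. of Math.}, 196, 2022. arXiv:1411.0650.

\bibitem[Fei02]{feige}
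U.~Feige. Relations between average case complexity and approximation complexity. In \emph{STOC}, 2002.

\bibitem[Fri99]{friedgut}
E.~Friedgut. Sharp thresholds of graph properties, and the $k$-SAT problem. \emph{J. Amer. Math. Soc.}, 12, 1999.

\bibitem[LY20]{ly}
A.~Lincoln and A.~Yedidia. Faster random $k$-CNF satisfiability. In \emph{ICALP}, pages 78:1--78:12, 2020. arXiv:1903.10618.

\bibitem[MIT26]{mit}
MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li and J.~Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.

\bibitem[MP26]{mp}
N.~Mazor and R.~Pass. Counting from geographic information retrieval: an elementary refutation of ETH. ECCC TR26-347, 2026.

\bibitem[MW90]{mw}
B.~D. McKay and N.~C. Wormald. Uniform generation of random regular graphs of moderate degree. \emph{J. Algorithms}, 11, 1990.

\bibitem[Ope26]{openai}
OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.

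\bibitem[PPZ99]{ppz}
R.~Paturi, P.~Pudl\'ak and F.~Zane. Satisfiability coding lemma. \emph{Chicago J. Theoret. Comput. Sci.}, 1999.

\bibitem[VW21]{vw}
N.~Vyas and R.~Williams. On Super Strong ETH. \emph{J. Artificial Intelligence Res.}, 70:473--495, 2021.

\bibitem[Vya18]{vyas}
N.~Vyas. Super Strong ETH is false for random $k$-SAT. arXiv:1810.06081, 2018.

\bibitem[WE17]{we}
C.~Wei and S.~Ermon. General bounds on satisfiability thresholds for random CSPs via Fourier analysis. arXiv:1701.06258, 2017.

\end{thebibliography}
\end{document}
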